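# Noniterative Localized Exponential Time Differencing Methods with Optimal Overlap for Diffusion and Cahn–Hilliard Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct localized exponential time differencing methods of arbitrary order that use one subdomain solve and one exchange between neighbors per time step. They apply to reaction–diffusion equations ($m=1$) and to the Cahn–Hilliard equation with a nondegenerate, concentration-dependent mobility ($m=2$) in up to three dimensions. Let $h$ be the mesh size and $\tau$ the time step. We prove that an overlap of $C_0(h+\tau^{1/(2m)})$, with no logarithmic factor, gives dissipation of a modified energy for all time and convergence with full order. For $m=2$ mass is conserved exactly. All estimates are uniform in the mesh and in the number of subdomains. We also show that no local method satisfies the same error estimate with a range of smaller order, and that freezing the interface values makes a logarithmic factor unavoidable.

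## 1. Introduction

Exponential time differencing (ETD) methods integrate the stiff linear part of an evolution equation exactly and approximate only the remaining terms [10, 18]. Their time steps are not limited by the mesh size, which has made them a common choice for phase field models [12]. Their weakness on parallel machines is that the exponential of a sparse matrix is dense.

Overlapping domain decomposition can be applied to parabolic problems in two ways. One may iterate between the subdomains, at each time level or over a time window [14]. One may also solve each subdomain problem only once per step, and rely on the decay of interface errors across the overlap. The second approach goes back to Kuznetsov [19] and to Blum, Lisky and Rannacher [2], who extrapolate the interface values in time. See also [8, 15, 23], and [5, 6] for recent work on waves. The parabolic results concern implicit schemes for second-order equations. To our knowledge they require an overlap of $\sqrt\tau$ times a factor, typically a logarithm, that grows as the discretization is refined.

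Noniterative localized exponential methods were proposed by Bonaventura [3], and Zhang et al. [24] used one in extreme-scale Cahn–Hilliard simulations of coarsening. A stencil-based relative appears in [1]. Hoang, Ju and Wang [16] began the analysis of localized ETD with the diffusion equation. Nonoverlapping [17] and semilinear [20] versions followed. These analyses treat second-order equations and schemes of order at most two, and they couple the subdomains through an iteration. The overlapping theory rests on the maximum principle. We know of no stability or convergence theorem for a localized ETD method in the setting that motivated it, namely the Cahn–Hilliard equation on many subdomains without iteration.

In this paper we give such a theory. For every $p\ge1$ we construct noniterative localized ETD methods for equations of order $2m$, $m\in\{1,2\}$, and prove the following under the overlap condition $\delta\ge C_0(h+\tau^{1/(2m)})$.

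* For $\tau$ below a threshold independent of the mesh and the decomposition, a modified energy decreases at every step, and mass is conserved when $m=2$ (Theorem 4.4). The quartic potential is allowed.
* The $H^1$ error is $O(\tau^p)$, uniformly in the mesh and the decomposition (Theorem 4.5). Only bounds on time derivatives of the solution and on its gradients are used, so rough coefficients are admitted.
* The exponent $1/(2m)$ is optimal among all local methods (Theorem 5.1). With frozen interface values a logarithmic factor is necessary (Theorem 5.2).

The main idea is to localize the correction to an extrapolated solution, in a conservative form. The localization error is then a small fixed fraction of the energy dissipated in the last few steps, and it can be absorbed.

Several ingredients are borrowed. That a fixed relative accuracy per step suffices after a good initial guess is the principle of incomplete iteration [11, 4]. Weighting residuals or local corrections by a partition of unity appears in [7, 23, 13]. Our decay estimate uses the Caccioppoli iteration, as in [21]. Modified energies for monodomain multistep ETD schemes are studied in [9].

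Section 2 introduces the model problem and its spatial discretization, and Section 3 presents the algorithms. Stability and convergence are proved in Section 4 and the lower bounds in Section 5. Section 6 contains concluding remarks.

## 2. The model problem and its spatial discretization

On a bounded domain or a torus of dimension at most three, consider
$$
\partial_tu+\mathcal G(u)\mu=0,\qquad \mu=-\nabla\cdot(a\nabla u)+f(u)-g, \tag{2.1}
$$
with no-flux or periodic boundary conditions. For $m=1$, $\mathcal G$ is the identity, which gives the diffusion and Allen–Cahn equations. For $m=2$, $\mathcal G(u)\mu=-\nabla\cdot(b(u)a\nabla\mu)$, which gives the Cahn–Hilliard equation. We fix $\Lambda\ge1$ and assume that $f=F'$ with $F\in C^3(\mathbb R)$, and that
$$
|F'''(s)|\le C_F(1+|s|),\qquad \Lambda^{-1}\le b\le\Lambda,\qquad \operatorname{Lip}(b)\le\Lambda .
$$

Let $\mathcal N$ be a finite set of nodes, covered by a connected family of *cells* $K\subset\mathcal N$ with diameters $h_K\le h$ and weights $\omega_K>0$. For grid functions put
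$$
(v,w)_K=\omega_K\sum_{x\in K}v(x)w(x),\qquad (v,w)=\sum_K(v,w)_K .
$$
The corresponding norms are $\|\cdot\|_K$ and $\|\cdot\|$, and $L^q$ norms use the same weights. Each cell carries a symmetric bilinear form $a_K$ such that $|v|_K^2:=a_K(v,v)$ satisfies
$$
\Lambda^{-1}|v|_K^2\le \omega_Kh_K^{-2}\max_{x,y\in K}|v(x)-v(y)|^2\le\Lambda|v|_K^2 . \tag{2.2}
$$
One-point cells have $a_K=0$. Define
$$
(Av,w)=\sum_Ka_K(v,w),\qquad |v|_1^2=(Av,v),\qquad \|v\|_1^2=|v|_1^2+\|v\|^2 ,
$$
and assume that $\|v\|_{L^6}\le C_S\|v\|_1$ and $\|1\|\le C_S$.

These hypotheses hold for central differences, where the cells are pairs of neighboring nodes, supplemented by one-point cells at the boundary. They also hold for mass-lumped linear elements on shape-regular meshes of a Lipschitz polyhedron, with any bounded, symmetric, uniformly elliptic $a$. No angle condition or quasi-uniformity is needed. For $m=1$, Dirichlet conditions can be imposed by requiring all grid functions to vanish at the boundary nodes, and the proofs do not change.

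For cell coefficients $\beta_K\in[\Lambda^{-1},\Lambda]$, let
$$
G_\beta=I\quad(m=1),\qquad (G_\beta v,w)=\sum_K\beta_Ka_K(v,w)\quad(m=2).
$$
Write $v_K$ for the mean of $v$ over the nodes of $K$, and $b(v)=(b(v_K))_K$. The semi-discrete problem is
$$
u'+G_{b(u)}\mu=0,\qquad \mu=Au+f(u)-g(t). \tag{2.3}
$$
When $g=0$ it dissipates the energy $E(v)=\frac12|v|_1^2+(F(v),1)$.

We shall use the following norms.

* For $m=1$, let $V_0$ be the space of all grid functions, and let $|v|_+=\|v\|_-=\|v\|$.
* For $m=2$, let $V_0$ be the space of functions of mean zero, $|v|_+=|v|_1$, and $\|v\|_-^2=(A^{-1}v,v)$ on $V_0$.

In both cases $(G_\beta v,v)\simeq|v|_+^2$, and $(G_\beta^{-1}v,v)\simeq\|v\|_-^2$ on $V_0$. Let $\tau\le1$ be the time step, $t_n=n\tau$, and let
$$
\ell=\tau^{1/(2m)}
$$
be the diffusion length. Put
$$
\|v\|_{1,\lambda}^2=|v|_1^2+\lambda^{-2}\|v\|^2,\qquad \|d\|_\tau^2=\tau^{-1}\|d\|_-^2+|d|_1^2\quad(d\in V_0).
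$$
The dual norms of $\|\cdot\|_{1,\lambda}$ and $\|\cdot\|_1$ are $\|\cdot\|_{-1,\lambda}$ and $\|\cdot\|_{-1}$. Since $\|d\|^2\le\|d\|_-|d|_+$, we have
$$
\|d\|_1\le\|d\|_{1,\ell}\le2\|d\|_\tau\qquad(d\in V_0). \tag{2.4}
$$

## 3. Localized ETD algorithms without iteration

### 3.1. Monodomain ETD schemes

Fix $p\ge1$. We compute approximations $U^j$ of $u(t_j)$ and $M^j$ of $\mu(t_j)$, and set $N^j=f(U^j)-g(t_j)$. Starting values are given for $0\le j\le p$, and they have equal masses $(U^j,1)$ if $m=2$. In the step from $t_n$ to $t_{n+1}$, a hat denotes the polynomial of degree at most $p$ that interpolates a sequence at $t_{n-p},\dots,t_n$.

We freeze the mobility, $G=G_{b(U^n)}$, and treat its variation explicitly. For a parameter $\gamma>0$ let $[s]_\gamma=\max(-\gamma,\min(s,\gamma))$, and put
$$
\beta^{j}=b(U^n)+[\,b(U^j)-b(U^n)\,]_\gamma,\qquad k^j=(G_{\beta^{j}}-G)M^j,\qquad n-p\le j\le n. \tag{3.1}
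$$
If $m=1$ or $b$ is constant, then $k^j=0$. The monodomain ETD step solves
$$
v'+G(Av+\widehat N)+\widehat k=0,\qquad v(t_n)=U^n, \tag{3.2}
$$
exactly, and returns the values of $v$ and $Av+\widehat N$ at $t_{n+1}$.

Write $v=\widehat U+w$ and $Av+\widehat N=\widehat M+\nu$. Then (3.2) becomes
$$
w'+G\nu=r_1,\qquad \nu-Aw=r_2,\qquad w(t_n)=0, \tag{3.3}
$$
with the polynomial residuals
$$
r_1=-\widehat U'-G\widehat M-\widehat k,\qquad r_2=A\widehat U+\widehat N-\widehat M .
$$
It is (3.3) that we localize.

### 3.2. Overlapping domain decomposition algorithms

A *cutoff* is a grid function with values in $[0,1]$ and Lipschitz constant at most $\Lambda/\ell$. Let $\{\chi_i\}$ be a partition of unity consisting of cutoffs, and put $\mathsf d_i(x)=\operatorname{dist}(x,\operatorname{supp}\chi_i)$. The subdomains $\Omega_i\subset\mathcal N$ have *overlap* $\delta$ if
$$
\Omega_i\supset\{\mathsf d_i\le\delta\}.
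$$
We assume that each cell meets at most $\Lambda$ subdomains. Their number and shapes are otherwise arbitrary. Let $\eta_i$ be a cutoff equal to $1$ where $\mathsf d_i\le\delta/2$ and to $0$ where $\mathsf d_i\ge3\delta/4$.

Let $A_i$ be the principal submatrix of $A$ on $\Omega_i$, which corresponds to a Dirichlet condition. Let $G_i=I$ if $m=1$. If $m=2$, let $G_i$ be defined like $G$ but with only the cells contained in $\Omega_i$, which corresponds to a no-flux condition. Functions on $\Omega_i$ are extended by zero.

**Method 1: superposition of local corrections ($m=1,2$).** Solve in parallel
$$
w_i'+G_i\nu_i=\chi_ir_1,\qquad \nu_i-A_iw_i=\chi_ir_2\quad\text{in }\Omega_i,\qquad w_i(t_n)=0, \tag{3.4}
$$
and set
$$
U^{n+1}=\Big(\widehat U+\sum_iw_i\Big)(t_{n+1}),\qquad M^{n+1}=\Big(\widehat M+\sum_i\eta_i\nu_i\Big)(t_{n+1}). \tag{3.5}
$$
The data in (3.4) are polynomials, so its solution is a combination of the usual $\varphi$-functions of $-\tau G_iA_i$. Forming the sums in (3.5) is the only communication.

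**Method 2: extrapolated interface values ($m=1$).** Solve in parallel $v_i'+Av_i+\widehat N=0$ in $\Omega_i$, with $v_i=\widehat U$ outside $\Omega_i$ and $v_i(t_n)=U^n$. Set
$$
U^{n+1}=\sum_i\chi_iv_i(t_{n+1}).
$$
This is a single Schwarz sweep of the kind used in [16], started from extrapolated interface values as in [2].

**Method 3: tensor-product subdomain problems ($m=2$).** Suppose that the grid is uniform and periodic, that $A$ and $G$ are constant multiples of the difference Laplacian $-\Delta_h$, and that the $\Omega_i$ are boxes. Suppose also that the difference quotients of $\eta_i$ of order $j\le3$ are bounded by $\Lambda\ell^{-j}$. Solve (3.4) with the no-flux version of $A_i$, so that $A_i$ and $G_i$ are both diagonalized by cosine transforms. Define $M^{n+1}$ by (3.5) and put
$$
U^{n+1}=\widehat U(t_{n+1})+\int_{t_n}^{t_{n+1}}\Big(r_1-G\sum_i\eta_i\nu_i\Big)dt .
$$

For $m=1$ the new value $U^{n+1}$ depends on the residuals only through $r_1-r_2=-\widehat U'-A\widehat U-\widehat N$. Hence $M$ need not be computed. In the analysis for $m=1$ we define $M^{n+1}$ to be the value returned by (3.2).

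For $m=2$, mass is conserved. Indeed $G_i1=0$ and $G1=0$, so in both Methods 1 and 3
$$
(U^{n+1},1)=(\widehat U(t_{n+1}),1)+\int_{t_n}^{t_{n+1}}(r_1,1)\,dt=(U^n,1).
$$

Once $G$ is fixed, each method is a *linear* map of the data $(U^j,M^j,N^j,k^j)_{n-p\le j\le n}$. We call arbitrary such data *admissible* if $k^j\in V_0$ and $U^j-U^{j-1}\in V_0$.

## 4. Stability and convergence analysis

The results of this section hold for all three methods. The constants $c$ and $C$ depend only on $p$ and $\Lambda$.

### 4.1. Preliminary results

On $V_0$ the operator $GA$ is self-adjoint and nonnegative for the inner product $(G^{-1}\cdot,\cdot)$. Let $\psi_j$ be an orthonormal eigenbasis with eigenvalues $\lambda_j$, and let $B_j=\int_0^\tau e^{-s\lambda_j}ds$. For any grid function $\xi$, and for $d=\sum d_j\psi_j$, put
$$
B\xi=\sum_jB_j(\xi,\psi_j)\psi_j,\qquad \|d\|_B^2=\sum_jd_j^2/B_j .
$$
We have $\max(\tau^{-1},\lambda_j)\le B_j^{-1}\le\tau^{-1}+\lambda_j$. Together with (2.4) and duality this gives
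$$
|d|_1\le\|d\|_B\simeq\|d\|_\tau,\qquad \|B\xi\|_B\le C\min\big(\|\xi\|_{-1,\ell},\ \tau^{1/2}|\xi|_+\big). \tag{4.1}
$$

**Lemma 4.1 (Monodomain step).** *Let $\pi(t)$ and $k(t)\in V_0$ be polynomials of degree at most $p$, and let*
$$
x'+G(Ax+\xi+\pi)+k=0,\qquad x(0)=0 .
$$
*Put $X=\|B\xi\|_B$ and $\Pi=\max_{[0,\tau]}(\|\pi\|_{-1,\ell}+\tau^{1/2}\|k\|_-)$. Then*
$$
\|x(\tau)+B\xi\|_\tau\le C\Pi,\qquad \tau^{1/2}|Ax(\tau)+\xi+\pi(\tau)|_+\le C(X+\Pi).
$$

*Proof.* Let $\xi_j=(\xi,\psi_j)$, $q_j=(\pi+G^{-1}k,\psi_j)$ and $\bar q_j=\max_{[0,\tau]}|q_j|$. The coefficients of $x$ satisfy $x_j'+\lambda_jx_j=-\xi_j-q_j$. A polynomial of degree $p$ is controlled by its values at $p+1$ equally spaced points. Hence (4.1) gives $\sum B_j\bar q_j^2\le C\Pi^2$, and also $\tau|q_j'|\le C\bar q_j$ on $[0,\tau]$.

The variation-of-constants formula, applied to $x_j$ and to $x_j'$, and the inequality $\tau e^{-\tau\lambda_j}\le B_j$ give
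$$
|x_j(\tau)+B_j\xi_j|\le B_j\bar q_j,\qquad \tau|x_j'(\tau)|\le CB_j(|\xi_j|+\bar q_j).
$$
The first inequality proves the first claim. Since $B_j\le\tau$, the second gives $\tau^{1/2}\|x'(\tau)\|_-\le C(X+\Pi)$. The second claim now follows from $G(Ax+\xi+\pi)=-x'-k$. ∎

For $z\in V_0$ and any $y$, define
$$
\|(z,y)\|_\tau=\|z\|_\tau+\tau^{1/2}|y|_++\|y-Az\|_{-1,\ell}.
$$
The next lemma is the main tool. For $m=2$ it is essential that the error is controlled in the conservative norm $\|\cdot\|_-$ as well as in $H^1$.

**Lemma 4.2 (Localization).** *For admissible data, let $(z,y)$ be the difference between the localized and the monodomain values of $(U^{n+1},M^{n+1})$. Put*
$$
\mathcal R=\max_{[t_n,t_{n+1}]}\big(\tau^{1/2}\|r_1\|_-+\|r_2\|_{-1,\ell}\big).
$$
*If $\delta\ge C(h+\ell)$, then $z\in V_0$ and*
$$
\|(z,y)\|_\tau\le\varepsilon\mathcal R,\qquad \varepsilon:=Ce^{-c\delta/(h+\ell)} .
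$$

*Proof.* That $z\in V_0$ follows from mass conservation. Put $t_n=0$ and $L=h+\ell$. The operators $GA$ and $G_iA_i$ are products of two positive semidefinite operators, so their spectra are real and nonnegative. Each quantity at time $\tau$ is therefore the inverse Laplace integral of its transform over the boundary $\Gamma$ of $\{|s|>1/\tau,\ |\arg s|<3\pi/4\}$.

Denote transforms by a tilde. Because the residuals are polynomials,
$$
\tau^{1/2}\|\tilde r_1\|_-+\|\tilde r_2\|_{-1,\ell}\le C\mathcal R/|s|\qquad\text{on }\Gamma .
$$
The integral $\int_\Gamma|e^{s\tau}||s\tau|^{1/2}|s|^{-1}|ds|$ is an absolute constant. So it suffices to prove
$$
\|(\tilde z,\tilde y)\|_\tau\le C|s\tau|^{1/2}e^{-c\delta/L}\,\mathcal R/|s|,\qquad s\in\Gamma. \tag{4.2}
$$

Fix $s\in\Gamma$, and put $\lambda=|s|^{-1/(2m)}\le\ell$ and $\varsigma=s/|s|$. All forms are extended sesquilinearly. We use three elementary facts. First,
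$$
|x+\varsigma x'|\ge\cos(3\pi/8)\,(x+x')\qquad(x,x'\ge0). \tag{4.3}
$$
Second, (2.2) implies that every cutoff $\kappa$ satisfies
$$
|\kappa v|_K\le C(|v|_K+\lambda^{-1}\|v\|_K),\qquad |\kappa^2v|_K\le C(|v|_K+\lambda^{-1}\|\kappa v\|_K). \tag{4.4}
$$
To see the second inequality, take $x,x'\in K$ with $\kappa(x)\ge\kappa(x')$. Write the difference of $\kappa^2v$ as $\kappa(x')^2(v(x)-v(x'))+(\kappa(x)^2-\kappa(x')^2)v(x)$.

Third, (4.4) and the finite overlap give $\|\sum\chi_i\phi_i\|_{1,\lambda}^2\le C\sum\|\phi_i\|_{1,\lambda}^2$. By duality,
$$
\sum_i\|\chi_i\rho\|_{-1,\lambda}^2\le C\|\rho\|_{-1,\lambda}^2 . \tag{4.5}
$$

Steps 1–3 below treat Method 1 with $m=2$.

*Step 1: an a priori bound.* Multiply the transforms of $\nu$, $\nu_i$ and $y$ by $\lambda^2$ and drop the tildes. With $\rho_1=\lambda^2\tilde r_1$ and $\rho_2=\tilde r_2$, the system (3.4) becomes
$$
\varsigma\lambda^{-2}w_i+G_i\nu_i=\chi_i\rho_1,\qquad \lambda^{-2}\nu_i-A_iw_i=\chi_i\rho_2\quad\text{in }\Omega_i. \tag{4.6}
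$$
Let $Q_i=\|\chi_i\rho_1\|_{-1,\lambda}+\|\chi_i\rho_2\|_{-1,\lambda}$. By (4.5), $Q:=(\sum Q_i^2)^{1/2}\le C\mathcal R/|s|$.

Fix $i$. Put $W_K=|w_i|_K^2+|\nu_i|_K^2$ if $K\subset\Omega_i$, and $W_K=|w_i|_K^2$ otherwise. Put
$$
\mathsf d_K=\min_K\mathsf d_i,\qquad W(t)=\sum_{\mathsf d_K\ge t}W_K .
$$
Call a cutoff $\kappa$ *interior* if every cell meeting its support lies in $\Omega_i$. For example, $\eta_i$ is interior. For an interior $\kappa$, test the two equations in (4.6) with $\kappa^2w_i$ and $\kappa^2\nu_i$, respectively. Then (4.4) and Young's inequality give
$$
\lambda^{-2}\big(\|\kappa w_i\|^2+\|\kappa\nu_i\|^2\big)\le C\!\!\sum_{K\cap\operatorname{supp}\kappa\ne\emptyset}\!\!W_K+C|(\chi_i\rho_1,\kappa^2w_i)|+C|(\chi_i\rho_2,\kappa^2\nu_i)|. \tag{4.7}
$$

Next let $\kappa_0$ be any cutoff. Test the first equation with $\kappa_0\nu_i$ and the second with $\kappa_0w_i$. Subtract $\varsigma$ times the conjugate of the second identity from the first. The terms containing $\lambda^{-2}$ cancel, leaving
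$$
\sum_{K\subset\Omega_i}\beta_Ka_K(\nu_i,\kappa_0\nu_i)+\varsigma\sum_Ka_K(\kappa_0w_i,w_i)=(\chi_i\rho_1,\kappa_0\nu_i)-\varsigma(\kappa_0w_i,\chi_i\rho_2), \tag{4.8}
$$
where $\beta_K$ are the coefficients of $G$.

Let $\Xi=\|\eta_i^2w_i\|_{1,\lambda}+\|\eta_i^2\nu_i\|_{1,\lambda}$. Since $\eta_i=1$ on the support of $\chi_i$, (4.8) with $\kappa_0=1$ and (4.3) give $W(0)\le CQ_i\Xi$. By (4.4) and (4.7), $\Xi^2\le C(W(0)+Q_i\Xi)$. Hence
$$
\Xi^2+W(0)\le CQ_i^2 . \tag{4.9}
$$

*Step 2: decay.* Let $3L\le t\le\delta-4L$, and take $\kappa_0=\min(1,(\mathsf d_i-t)_+/L)$ in (4.8). The right-hand side vanishes. Moreover $\kappa_0=1$ on cells with $\mathsf d_K\ge t+L$, and $\kappa_0=0$ on cells with $\mathsf d_K<t-L$. By (4.3) and (4.4),
$$
W(t+L)\le C\sum_{t-L\le\mathsf d_K<t+L}\big(W_K+\lambda^{-2}\|w_i\|_K^2+\lambda^{-2}\|\nu_i\|_K^2\big).
$$
Apply (4.7) with a cutoff that equals $1$ where $t-L\le\mathsf d_i\le t+2L$ and vanishes unless $t-2L<\mathsf d_i<t+3L$. It is interior, and the data terms vanish. We obtain
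$$
W(t+3L)\le C\big(W(t-3L)-W(t+3L)\big).
$$
Thus $W$ decreases by the factor $C/(1+C)$ over each layer of width $6L$. By (4.9), $W(\delta/4)\le Ce^{-c\delta/L}Q_i^2$.

Let $S_i=\{3\delta/8\le\mathsf d_i\le7\delta/8\}$. If $\delta\ge16L$, one more application of (4.7), with a cutoff equal to $1$ on $S_i$ and decreasing to $0$ over a distance $L$, yields
$$
W(\delta/4)+\lambda^{-2}\sum_{K\subset S_i}\big(\|w_i\|_K^2+\|\nu_i\|_K^2\big)\le Ce^{-c\delta/L}Q_i^2 . \tag{4.10}
$$

*Step 3: assembly.* The errors $z=\sum w_i-w$ and $y=\sum\eta_i\nu_i-\nu$ solve the global system
$$
\varsigma\lambda^{-2}z+Gy=\rho_1^*,\qquad \lambda^{-2}y-Az=\rho_2^* . \tag{4.11}
$$
To identify the right-hand sides, test the first equation of (4.6) with the restriction of a grid function $\phi$, and the second with $\eta_i\phi$. This gives
$$
(\rho_1^*,\phi)=\sum_i\sum_{K\subset\Omega_i}\beta_Ka_K\big((\eta_i-1)\nu_i,\phi\big),\qquad (\rho_2^*,\phi)=\sum_i\sum_Ka_K\big(w_i,(\eta_i-1)\phi\big).
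$$
Only cells that meet $\Omega_i$ and have $\mathsf d_K\ge\delta/4$ contribute. Those on which $\eta_i$ is not constant lie in $S_i$. The first functional is bounded in terms of the seminorm $|\phi|_1$ alone. So $\rho_1^*\in V_0$, and (4.4), (4.10) and the finite overlap give
$$
\|\rho_1^*\|_-+\|\rho_2^*\|_{-1,\lambda}\le Ce^{-c\delta/L}Q . \tag{4.12}
$$

Step 1 applies to (4.11), with the single subdomain $\mathcal N$ and $\chi=\eta=1$. It bounds $\|z\|_{1,\lambda}+\|y\|_{1,\lambda}$ by $Ce^{-c\delta/L}Q$. The first equation of (4.11) then gives the same bound for $\lambda^{-2}\|z\|_-$. Finally,
$$
\tau^{-1/2}\le\lambda^{-2},\qquad \tau^{1/2}\lambda^{-2}=|s\tau|^{1/2},\qquad \|\rho_2^*\|_{-1,\ell}\le|s\tau|^{1/4}\|\rho_2^*\|_{-1,\lambda}.
$$
Undoing the scaling of $y$ proves (4.2).

*Step 4: Method 3.* Steps 1 and 2 are unchanged if cells not contained in $\Omega_i$ are omitted from all sums. By construction, (4.11) now holds with $\rho_1^*=0$. Put $c_i=G(\eta_i\nu_i)-\eta_iG\nu_i$. Multiplying (4.6) by $\eta_i$ shows that
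$$
z=\sum_i\big(\eta_iw_i-\varsigma^{-1}\lambda^2c_i\big)-w,\qquad \rho_2^*=\sum_i\big(\eta_iAw_i-A(\eta_iw_i)+\varsigma^{-1}\lambda^2Ac_i\big).
$$
The commutator $\eta_iAw_i-A(\eta_iw_i)$ involves only cells on which $\eta_i$ is not constant, so it is bounded by (4.4) and (4.10).

Let $D$ denote difference quotients. The discrete Leibniz rule gives
$$
\lambda^2|c_i|_1\le C\big(\lambda\|D^2\nu_i\|+\|D\nu_i\|+\lambda^{-1}\|\nu_i\|\big),
$$
where the norms are taken over the nodes within a few mesh widths of $\{\delta/2\le\mathsf d_i\le3\delta/4\}$. For large $\delta/L$ there is a function $\kappa$ equal to $1$ near that set and supported in $S_i$, several mesh widths from its edges, with $|D^j\kappa|\le C\ell^{-j}$ for $j\le2$. On the periodic grid $\|D^2(\kappa\nu_i)\|=\|\Delta_h(\kappa\nu_i)\|$. On the support of $\kappa$ we have $G\nu_i=-\varsigma\lambda^{-2}w_i$. Hence $\lambda^2|c_i|_1$ is bounded by $C$ times the square root of the left side of (4.10). This proves (4.12), and the rest of Step 3 applies.

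*Step 5: the case $m=1$.* Let $\rho=\tilde r_1-\tilde r_2$, so that $\|\rho\|_{-1,\lambda}\le C\mathcal R/|s|$. In Method 1, $w_i=(s+A_i)^{-1}\chi_i\rho$. By (4.3), the form $\mathcal S(v,\phi)=s(v,\phi)+(Av,\phi)$ satisfies $|\mathcal S(v,v)|\ge c\|v\|_{1,\lambda}^2$.

Now put $W_K=|w_i|_K^2+\lambda^{-2}\|w_i\|_K^2$. Testing with $w_i$ gives $W(0)\le C\|\chi_i\rho\|_{-1,\lambda}^2$. Testing with $\kappa_0w_i$, with $\kappa_0$ as in Step 2, gives $W(t+L)\le C(W(t-L)-W(t+L))$. So $W$ decays exponentially as before. Since $\mathcal S(z,\phi)=\sum_i\mathcal S(w_i,(1-\eta_i)\phi)$, we conclude from (4.5) that
$$
\Big\|\sum_i(s+A_i)^{-1}\chi_i\rho-(s+A)^{-1}\rho\Big\|_{1,\lambda}\le Ce^{-c\delta/L}\|\rho\|_{-1,\lambda}\qquad\text{for every }\rho.
$$
As $y=0$, this proves (4.2) for Method 1.

In Method 2 the transformed correction is $\sum_i\chi_i(s+A_i)^{-1}\rho$. This operator is the transpose of the one just estimated. Transposition preserves the operator norm from $\|\cdot\|_{-1,\lambda}$ to $\|\cdot\|_{1,\lambda}$, so (4.2) holds again. ∎

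We now combine the two lemmas. For sequences $(U^j,M^j,N^j)$ define
$$
D_j^2=\|U^j-U^{j-1}\|_\tau^2+\tau|M^j|_+^2+\|AU^j+N^j-M^j\|_{-1,\ell}^2 , \tag{4.13}
$$
omitting the first term when $j=0$. The quantity $D_j^2$ measures the dissipation in step $j$. Also put
$$
J_j=\|N^j-N^{j-1}\|_{-1,\ell},\qquad \Theta_n^2=\sum_{j=0}^pD_{n-j}^2,\qquad Y_n=\sum_{j=0}^p(p+1-j)D_{n-j}^2 .
$$
Then
$$
Y_{n+1}-Y_n=(p+1)D_{n+1}^2-\Theta_n^2 . \tag{4.14}
$$

**Lemma 4.3 (One-step inequality).** *There are positive constants $C_0$, $\gamma_0$, $\theta$, depending only on $p$ and $\Lambda$, with the following property. Assume that*
$$
\delta\ge C_0\big(h+\tau^{1/(2m)}\big),\qquad 0<\gamma\le\gamma_0 . \tag{4.15}
$$
*Consider admissible data with $\tau^{1/2}\|k^j\|_-\le\gamma D_j+P$ for some $P\ge0$. Let $(U^{n+1},M^{n+1})$ be the result of the localized step plus a perturbation $(\alpha,\alpha')$ with $\alpha\in V_0$, and let $N^{n+1}$ be arbitrary. Put*
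$$
d=U^{n+1}-U^n,\qquad \xi=AU^n+N^n,\qquad Z=\sum_{j=n-p+1}^nJ_j+P+\|(\alpha,\alpha')\|_\tau .
$$
*Then*
$$
\|d\|_\tau\le C\big(\|\xi\|_{-1,\ell}+\Theta_n+Z\big), \tag{4.16}
$$
$$
(\xi,d)+\tfrac12|d|_1^2+(p+4)\theta D_{n+1}^2\le\tfrac\theta2\Theta_n^2+C\big(Z^2+J_{n+1}^2\big). \tag{4.17}
$$

*Proof.* Take $C_0$ and $\gamma_0$ such that $\varepsilon,\gamma\le1$, and put $Z'=(\varepsilon+\gamma)\Theta_n+Z$. The polynomial $\tau\widehat U'$ is a bounded combination of the increments of $U$, and $r_2$ interpolates the values $AU^j+N^j-M^j$. Hence $\mathcal R\le C(\Theta_n+P)$. By Lemma 4.2, the new values differ from the monodomain ones by at most $CZ'$ in the norm $\|(\cdot,\cdot)\|_\tau$.

Apply Lemma 4.1 to $x=v-U^n$ in (3.2), with $\pi=\widehat N-N^n$ and $k=\widehat k$. Here $\Pi\le CZ'$. With $X=\|B\xi\|_B$ we get
$$
\|d+B\xi\|_B\le CZ',\qquad \tau^{1/2}|M^{n+1}|_+\le C(X+Z').
$$
This and (4.1) prove (4.16).

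For the monodomain values, the defect $AU^{n+1}+N^{n+1}-M^{n+1}$ equals $N^{n+1}-\widehat N(t_{n+1})$. So the actual defect has $\|\cdot\|_{-1,\ell}$ norm at most $C(Z'+J_{n+1})$, and therefore
$$
D_{n+1}^2\le C\big(X^2+Z'^2+J_{n+1}^2\big).
$$
On the other hand, (4.1) gives
$$
(\xi,d)+\tfrac12|d|_1^2\le(\xi,d)+\tfrac12\|d\|_B^2=\tfrac12\|d+B\xi\|_B^2-\tfrac12X^2 .
$$
Consequently, for some $c_0>0$ depending only on $p$ and $\Lambda$,
$$
(\xi,d)+\tfrac12|d|_1^2+c_0D_{n+1}^2\le C\big((\varepsilon+\gamma)^2\Theta_n^2+Z^2+J_{n+1}^2\big).
$$
Set $\theta=c_0/(p+4)$. Increase $C_0$ and decrease $\gamma_0$ until $C(\varepsilon+\gamma)^2\le\theta/2$. This proves (4.17). ∎

Note that $\varepsilon$ only has to be below a fixed threshold. It need not tend to zero with $\tau$, and this is why no logarithm appears in (4.15).

### 4.2. Energy stability of the localized ETD solutions

From now on, $C_R$ denotes constants that may also depend on $F$, $C_S$ and a given bound $R$. Hölder's inequality gives
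$$
|(f(v)-f(w),\phi)|\le C_R\|v-w\|_{L^3}\|\phi\|_{L^3}\qquad\text{if }\|v\|_1,\|w\|_1\le R .
$$
Moreover $\|\phi\|_{L^3}^2\le\|\phi\|\|\phi\|_{L^6}\le C_S\ell\|\phi\|_{1,\ell}^2$. For such $v$ and $w$ it follows that
$$
\|f(v)-f(w)\|_{-1,\ell}\le C_R\,\ell\,\|v-w\|_{1,\ell},\qquad \|f(v)\|_{-1}\le C_R . \tag{4.18}
$$

**Theorem 4.4.** *Let $g=0$, let $F(s)\ge c_Fs^2-C_F$ with $c_F>0$, and assume (4.15). Suppose that the starting values satisfy $\|U^j\|_1+D_j\le R$ for $0\le j\le p$. There is $\tau_0>0$, depending only on $p,\Lambda,F,C_S$ and $R$, such that for $\tau\le\tau_0$ the modified energy $\mathcal E_n=E(U^n)+\theta Y_n$ satisfies*
$$
\mathcal E_{n+1}+\theta D_{n+1}^2\le\mathcal E_n\qquad\text{for all }n\ge p .
$$
*In particular, $E(U^n)$ and $\|U^n\|_1$ are bounded uniformly in $n$, in the mesh and in the decomposition. For $m=2$ the mass $(U^n,1)$ is constant. Every limit point of $(U^n)$ is an exact steady state of (2.3).*

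*Proof.* By the lower bound on $F$, there is $R_1\ge R$, depending only on the listed quantities, such that $\mathcal E_j\le\mathcal E_p$ implies $\|U^j\|_1+D_j\le R_1$. Assume inductively that the energy inequality holds for all steps up to time $t_n$.

By (3.1), $\|k^j\|_-\le\gamma|M^j|_+$. So Lemma 4.3 applies with $P=0$ and no perturbation. Estimates (4.16), (4.18) and (2.4) give $\|U^{n+1}\|_1\le R_2$, where $R_2\ge R_1$ depends only on the listed quantities. Using (4.18) with the bound $R_2$, we get $J_j\le C_R\ell D_j$ for $n-p<j\le n+1$. By Taylor's formula,
$$
E(U^{n+1})-E(U^n)\le(\xi,d)+\tfrac12|d|_1^2+C_R\ell D_{n+1}^2 .
$$
Inserting (4.17) and taking $\tau_0$ small, we obtain
$$
E(U^{n+1})-E(U^n)\le-(p+3)\theta D_{n+1}^2+\theta\Theta_n^2 .
$$
Adding $\theta$ times (4.14) completes the induction.

Mass conservation was shown in Section 3.2. Finally, $\sum D_n^2<\infty$. Hence, for fixed $h$ and $\tau$, both $|M^n|_+$ and $AU^n+f(U^n)-M^n$ tend to zero. Every limit point $U$ thus satisfies $|AU+f(U)|_+=0$, which is the steady state equation. ∎

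*Remark.* The choice $U^0=\dots=U^p$ and $M^j=0$ meets the hypothesis for any initial state bounded in $H^1$. If $F''$ is bounded, the first inequality in (4.18) holds with the factor $\|F''\|_\infty\ell^2$ for all $v$ and $w$. The threshold $\tau_0$ then depends only on $p$, $\Lambda$ and $\|F''\|_\infty$, and not on the data or the size of the domain.

### 4.3. Convergence of the localized ETD solutions to the exact semi-discrete solution

Let $(u,\mu)$ solve (2.3) on $[0,T]$. Write $u^j=u(t_j)$, $\mu^j=\mu(t_j)$ and $N(t)=f(u(t))-g(t)$. We assume that on $[0,T]$
$$
\|u\|_1+\|u'\|_1\le R. \tag{4.19}
$$
If $m=2$ and $b$ is not constant, we also assume that
$$
\|u'\|_{L^\infty}+\Big(\sum_K\omega_K^{-1/2}|\mu|_K^3\Big)^{1/3}\le R . \tag{4.20}
$$
The last term is the discrete $L^3$ norm of $\nabla\mu$. Regularity in time is measured by
$$
\mathcal K^2=\int_0^T\Big(\|u^{(p+1)}\|_-^2+|\mu^{(p)}|_+^2+\tau|u^{(p+1)}|_1^2+\tau\|N^{(p+1)}\|_{-1}^2\Big)dt .
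$$

In this subsection $D_j$, $J_j$, $\Theta_n$ and $Y_n$ refer to the error sequences
$$
e^j=U^j-u^j,\qquad M^j-\mu^j,\qquad f(U^j)-f(u^j).
$$
The starting error is $e_*=\sum_{j=0}^p(\|e^j\|_1+D_j)$.

**Theorem 4.5.** *Assume (4.15) and the bounds above. There are positive constants $\tau_0$, $c_*$, $C_*$, depending only on $p,\Lambda,F,C_S,\gamma,R$ and $T$, such that if $\tau\le\tau_0$ and $e_*+\tau^p\mathcal K\le c_*$, then*
$$
\max_{t_n\le T}\|U^n-u(t_n)\|_1\le C_*\big(e_*+\tau^p\mathcal K\big). \tag{4.21}
$$
*In particular, the constants are independent of the mesh and of the number and sizes of the subdomains.*

*Proof.* *Consistency.* Keep the numerical operator $G=G_{b(U^n)}$, and apply the linear step to the exact data
$$
u^j,\qquad \mu^j,\qquad N(t_j),\qquad k^j_{\rm ex}=(G_{b(u^j)}-G)\mu^j .
$$
Let $(\alpha,\alpha')$ be the result minus $(u^{n+1},\mu^{n+1})$. Then $\alpha\in V_0$. For these data $r_2=0$ and $r_1=\widehat{(u')}-(\widehat u)'$.

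Let $I_n=(t_{n-p},t_{n+1})$. In any seminorm, Taylor's formula with integral remainder gives the following bounds on $I_n$:
$$
\|v-\widehat v\|+\tau\|v'-(\widehat v)'\|\le C\tau^{p+1/2}\|v^{(p+1)}\|_{L^2(I_n)},\qquad \|v-\widehat v\|\le C\tau^{p-1/2}\|v^{(p)}\|_{L^2(I_n)} .
$$
Let $\mathcal K_n$ be defined like $\mathcal K$, but with the integral taken over $I_n$. Since $\mu-Au=N$, these bounds give
$$
\mathcal R+\big\|\big(u^{n+1}-\widehat u(t_{n+1}),\ \mu^{n+1}-\widehat\mu(t_{n+1})\big)\big\|_\tau\le C\tau^p\mathcal K_n .
$$
Lemma 4.1, with $\xi=\pi=0$ and $k=-r_1$, bounds the monodomain correction (3.3) by $C\mathcal R$ in $\|(\cdot,\cdot)\|_\tau$. Lemma 4.2 bounds the localization error by $\mathcal R$. Therefore
$$
\|(\alpha,\alpha')\|_\tau\le C\tau^p\mathcal K_n,\qquad \sum_n\mathcal K_n^2\le(p+1)\mathcal K^2 . \tag{4.22}
$$
By linearity, the error sequences, with $k^j-k^j_{\rm ex}$ in place of $k^j$, satisfy the localized step with the perturbation $(\alpha,\alpha')$.

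*The nonlinear terms.* Assume inductively that $\|e^j\|_1+D_j\le1$ for $j\le n$. If the mobility is not constant, write
$$
k^j-k_{\rm ex}^j=(G_{\beta^j}-G)(M^j-\mu^j)+(G_{\beta^j}-G_{b(u^j)})\mu^j .
$$
When $\Lambda pR\tau\le\gamma$, (4.20) shows that the limiter in (3.1) is inactive for the exact solution. Since the limiter is 1-Lipschitz,
$$
|\beta_K^j-b(u_K^j)|\le\Lambda\big(|e_K^j|+2|e_K^n|\big).
$$
By Hölder's inequality, (4.20) and the Sobolev inequality, Lemma 4.3 therefore applies with
$$
P=C_R\tau^{1/2}\max_{n-p\le j\le n}\|e^j\|_1 .
$$

The increment of $f(U^j)-f(u^j)$ equals
$$
f(u^j+e^j)-f(u^j+e^{j-1})+\int_{t_{j-1}}^{t_j}\big(f'(u+e^{j-1})-f'(u)\big)u'\,dt .
$$
Use (4.18) for the first difference, and Hölder's inequality with four $L^4$ factors for the integral. This gives
$$
J_j\le C_R\big(\ell D_j+\tau\|e^{j-1}\|_1\big)\qquad(n-p<j\le n). \tag{4.23}
$$
Now (4.16) shows that $\|e^{n+1}\|_1\le R_2$, with $R_2$ independent of $n$. Hence (4.23) also holds for $j=n+1$, with a larger constant.

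*The relative energy.* Define
$$
\Phi_n(e)=\tfrac12|e|_1^2+\big(F(u^n+e)-F(u^n)-f(u^n)e,\,1\big).
$$
Its gradient at $e^n$ is the function $\xi$ of Lemma 4.3. Its dependence on $n$ is controlled by
$$
\Big|\frac{d}{dt}\big(F(u+e)-F(u)-f(u)e\big)\Big|\le C_F(1+|u|+|e|)\,e^2|u'| .
$$
With $d=e^{n+1}-e^n$, Taylor's formula, (4.18) and (4.19) thus give
$$
\Phi_{n+1}(e^{n+1})-\Phi_n(e^n)\le(\xi,d)+\tfrac12|d|_1^2+C_R\ell D_{n+1}^2+C_R\tau\|e^{n+1}\|_1^2 .
$$
Insert (4.17), (4.22) and (4.23). For small $\tau_0$ we obtain
$$
\Phi_{n+1}(e^{n+1})-\Phi_n(e^n)\le-(p+3)\theta D_{n+1}^2+\theta\Theta_n^2+C_R\tau\sum_{j=n-p}^{n+1}\|e^j\|_1^2+C\tau^{2p}\mathcal K_n^2 . \tag{4.24}
$$

For $\|e\|_1\le R_2$, the potential part of $\Phi_n(e)$ is bounded in modulus by $C_R\|e\|\|e\|_1$. Hence there is a constant $C_1$ such that
$$
\Psi_n:=\Phi_n(e^n)+C_1\|e^n\|^2+\theta Y_n\ \ge\ \tfrac14\|e^n\|_1^2+\theta D_n^2,
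$$
the same holds at level $n+1$, and $\Psi_p\le C_Re_*^2$. Furthermore,
$$
C_1\big(\|e^{n+1}\|^2-\|e^n\|^2\big)\le C_1\|d\|_-|e^{n+1}+e^n|_+\le\theta D_{n+1}^2+C_R\tau\big(\|e^{n+1}\|_1^2+\|e^n\|_1^2\big).
$$
Combining this with (4.24) and (4.14) yields
$$
\Psi_{n+1}\le\Psi_n+C_R\tau\sum_{j=n-p}^{n+1}\|e^j\|_1^2+C\tau^{2p}\mathcal K_n^2 .
$$
For small $\tau_0$, the discrete Gronwall lemma gives $\|e^{n+1}\|_1+D_{n+1}\le C_*(e_*+\tau^p\mathcal K)$, with $C_*\ge1$ independent of $n$. Choosing $c_*\le1/C_*$ closes the induction and proves (4.21). ∎

## 5. Sharpness of the overlap condition

In this section the grid is uniform on the circle of length one, $A=-\Delta_h$, $f=0$ and $b=1$.

### 5.1. A lower bound for all local methods

Let $g=0$. We say that a time stepping method has *range* $H$ if its new values, including any auxiliary variables, vanish at all nodes farther than $H$ from the supports of the previous values. Methods 1–3 have range at most $h+\max_i\operatorname{diam}\Omega_i$. With subdomains of diameter comparable to $\delta$, Theorem 4.5 therefore holds with range $O(h+\tau^{1/(2m)})$. The next result is a quantitative form of the Courant–Friedrichs–Lewy argument.

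**Theorem 5.1.** *Let $\tau\to0$ and $h=o(\tau^{1/(2m)})$. For each $\tau$, consider a method of range $H$ that satisfies the conclusion of Theorem 4.5, with $p,R,T,c_*,C_*$ fixed. Then*
$$
\liminf H\,\tau^{-1/(2m)}>0 .
$$

*Proof.* Fix a nonzero $\phi\in C_c^\infty(-1,1)$. Let $v$ solve $v_t+(-\partial_y^2)^mv=0$ on $\mathbb R$ with $v(\cdot,0)=\phi$. Since $v(\cdot,1)$ is analytic and not constant,
$$
a_0:=\|\partial_yv(\cdot,1)\|_{L^2(2,3)}>0 .
$$
For an integer $n>p$ to be fixed, put $\lambda=(n\tau)^{1/(2m)}$ and $u(0)=\lambda^{1/2}\phi(x/\lambda)$. Take the starting values
$$
U^j=\sum_{k=0}^{p+1}\frac{(-t_jA^m)^k}{k!}u(0),\qquad M^j=AU^j .
$$
They vanish for $|x|>\lambda+O(h)$. Multiplying all data by a small constant ensures (4.19) and the smallness hypothesis. This constant cancels from (4.21), so we omit it.

For $k\ge1$, scaling gives $\|A^ku(0)\|_1\le C_k\lambda^{-2k}$ and $\|A^ku(0)\|_-\le C_k\lambda^{m-2k}$. Taylor's remainder formula then gives $e_*\le Cn^{-p}$. Expanding in eigenfunctions of $A$, we also find
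$$
\mathcal K^2\le|A^{mp}u(0)|_1^2+\tau\big(A^{m(2p+1)+1}u(0),u(0)\big)\le C\lambda^{-4mp},
$$
so that $\tau^p\mathcal K\le Cn^{-p}$. By (4.21), we can fix $n$, independently of $\tau$, such that $\|U^n-u(t_n)\|_1\le a_0/2$.

Suppose that $H\le\lambda/(2n)$ for arbitrarily small $\tau$. Then $U^n$ vanishes on $[2\lambda,3\lambda]$. In the variable $y=x/\lambda$, the mesh size tends to zero and the period tends to infinity. By the Fourier representation of the difference solution, the discrete $H^1$ seminorm of $u(t_n)$ on $[2\lambda,3\lambda]$ therefore tends to $a_0$. This is a contradiction. Hence $H>\frac12n^{1/(2m)-1}\tau^{1/(2m)}$ for all small $\tau$. ∎

Theorem 5.1 shows that (4.15) cannot be weakened in order for general decompositions. It does not rule out thinner overlaps between large subdomains. Stabilized explicit methods [22] attain a comparable range on quasi-uniform meshes, but with a number of stages that grows as $h\to0$.

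### 5.2. Frozen interface values

Taking $p=0$ in Method 2 freezes the interface values during each step. This is the simplest localized ETD scheme; compare [3].

**Theorem 5.2.** *Let $m=1$, $g=1$ and $u(t)=t$. Apply Method 2 with $p=0$ and $U^0=0$, on subdomains that are intervals of length at most $H<1$. If $n\tau=T$, then*
$$
\liminf_{h\to0}\ \min_x\big(u(T)-U^n(x)\big)\ge\frac T2\operatorname{erfc}\Big(\frac H{\sqrt{2\tau}}\Big).
$$
*Thus the scheme does not converge if $H=O(\sqrt\tau)$. An error $O(\tau^q)$ with $q>0$, uniformly in $h$, requires $H^2\ge(2q+o(1))\,\tau\log(1/\tau)$.*

*Proof.* By the comparison principle,
$$
v_i(t_{j+1})\le\max U^j+\int_0^\tau e^{-sA_i}1\,ds\qquad\text{in }\Omega_i .
$$
Let $X_s$ be the random walk on $h\mathbb Z$ generated by $\Delta_h$ and started at $0$. The value $(e^{-sA_i}1)(x)$ is the probability that $x+X$ stays in $\Omega_i$ up to time $s$. It is at most $\mathbb P(|X_s|\le H)$, which tends to $1-\operatorname{erfc}(H/(2\sqrt s))$ as $h\to0$.

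Use this bound for $s\ge\tau/2$, and the bound $1$ for smaller $s$. Since $U^{j+1}$ is a pointwise convex combination of the $v_i(t_{j+1})$,
$$
\max U^{j+1}\le\max U^j+\tau-\frac\tau2\operatorname{erfc}\Big(\frac H{\sqrt{2\tau}}\Big)+o(1).
$$
Summing over $j$ proves the first claim. The others follow from $\log\operatorname{erfc}(x)\sim-x^2$ as $x\to\infty$. ∎

## 6. Conclusions

Localized ETD methods need no Schwarz iteration to reach arbitrary order. With extrapolated data and an overlap equal to a fixed multiple of the mesh size plus the diffusion length, one exchange per step gives energy stability and full accuracy. This holds for reaction–diffusion and Cahn–Hilliard equations, on unstructured meshes and any number of subdomains. The overlap is optimal in order, and it cannot be attained with frozen interface values.

The results have limits. For the Cahn–Hilliard equation they concern the conservative schemes of Section 3, not the particular implementation in [24], and they exclude the degenerate mobility used there. The decreasing quantity is a modified energy. The error is measured against a semi-discrete solution whose regularity is assumed, and the constants depend on the interface width through $\Lambda$ and $F$. We have not optimized $C_0$ and report no computations.
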